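\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\eps}{\varepsilon}

\title{Rounding the Real Noncommutative Grothendieck Inequality\\ Below $2\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naor, Regev and Vidick gave a polynomial-time algorithm that maximizes a bilinear form over pairs of orthogonal matrices within any factor larger than $2\sqrt2$. Bri\"et, Regev and Saket showed that factors below $2$ are NP-hard. We improve the approximation factor to $2.55$, in both the real and the Hermitian case, by proving a stronger noncommutative Grothendieck inequality for real forms on $C^*$-algebras. The rounding procedure is a matrix-valued random walk. We also show that the best constant in this inequality, whatever its value, is attained by a polynomial-time algorithm up to an arbitrarily small error. We do not decide whether that constant is $2$, but we obtain the sharp constant $2$ for positive semidefinite forms that are dominated by the trace.
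\end{abstract}

\section{Introduction}

We write $\mathcal O_n\subseteq M_n(\R)$ for the orthogonal group, $H_n$ for the real vector space of $n\times n$ Hermitian matrices, and $\|\cdot\|$ for the operator norm. A bilinear form $M$ on a space of matrices is given by its list of coefficients. If $M$ is a real bilinear form on $M_n(\R)$ or on $H_n$, respectively, put
\[
\Opt_\R(M)=\max_{U,V\in\mathcal O_n}M(U,V),\qquad
\Opt(M)=\max_{\substack{A,B\in H_n\\ \|A\|,\|B\|\le1}}M(A,B).
\]

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm which, given a bilinear form $M$ on $M_n(\R)$, returns $U,V\in\mathcal O_n$ with
\[
\Opt_\R(M)\le 2.55\,M(U,V).
\]
There is also such an algorithm which, given a real bilinear form $M$ on $H_n$, returns $A,B\in H_n$ of norm at most $1$ with $\Opt(M)\le 2.55\,M(A,B)$.
\end{theorem}

Naor, Regev and Vidick~\cite{NRV} proved this with any factor larger than $2\sqrt2=2.828\ldots$ in place of $2.55$. They first round to complex unitary matrices, losing a factor $2$, and then apply Krivine's two-dimensional rounding~\cite{Kri79} to the eigenvalues, losing another $\sqrt2$. The first loss is unavoidable. Bri\"et, Regev and Saket~\cite{BRS} proved that factors below $2$ are NP-hard in the complex, real and Hermitian cases, and they list the remaining gap of $\sqrt2$ as an open question. To our knowledge the bound $2\sqrt2$ had not been improved, even nonconstructively. Our procedure does not pass through the complex problem.

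\begin{remark}
The result one would most like to have is Theorem~\ref{thm:main} with every factor larger than $2$. We have neither proved nor disproved it. Theorem~\ref{thm:optimal} below shows that a nonconstructive proof of the corresponding $C^*$-algebra inequality would suffice, and Proposition~\ref{prop:trace} proves that inequality in a special case.
\end{remark}

\subsection{Applications of Theorem~\ref{thm:main}}

\subsubsection{Robust PCA}
Given points in $\R^n$ and an integer $k$, the R1-PCA and L1-PCA problems ask for $k$ orthonormal vectors that maximize the sum of the $\ell_2$ norms, respectively the $\ell_1$ norms, of the coordinate vectors of the projected points. Both are reduced to $\Opt_\R$ without loss in~\cite[Section~5]{NRV}. Their approximation factors therefore improve from $2\sqrt2+\eps$ to $2.55$.

\subsubsection{Quantum XOR games}
Regev and Vidick~\cite{RV} associate with a quantum XOR game $G$ its unentangled bias $\omega(G)$, its bias $\omega^{me}(G)$ with maximally entangled states, and a semidefinite relaxation $\omega^{nc}(G)$. They prove $\omega^{me}\le\omega^{nc}\le2\sqrt2\,\omega$ and point out that the last inequality is not known to be tight; see also~\cite[Section~3.3.1]{PV}. It is not tight: our results give
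\begin{equation}\label{eq:xor}
\omega^{me}(G)\le\omega^{nc}(G)\le 2.55\,\omega(G)\qquad\text{for every } G.
\end{equation}

\subsection{The noncommutative Grothendieck inequality}

Let $\A,\B$ be unital $C^*$-algebras with self-adjoint parts $\A_\sa,\B_\sa$. From now on a \emph{form} is a bounded real bilinear map $M:\A_\sa\times\B_\sa\to\R$, and $\Opt(M)$ is its norm. For tuples $X\in\A_\sa^d$ and $Y\in\B_\sa^d$ write
\[
|X|^2=\sum_{j}X_j^*X_j\in\A,\qquad M(X,Y)=\sum_jM(X_j,Y_j).
\]
Call $X$ \emph{feasible} if $|X|^2\le1$, and let $\SDP(M)$ be the supremum of $M(X,Y)$ over all feasible tuples of any common length. For matrices this is the value of a semidefinite program of polynomial size. Define
\[
K=\sup\bigl\{\SDP(M)/\Opt(M):\ \A,\B\text{ unital $C^*$-algebras},\ M\neq0\bigr\}.
\]
The noncommutative Grothendieck inequality of Pisier~\cite{Pis78} and Haagerup~\cite{Haa85} implies that $K$ is finite. Haagerup's sharp complex constant $2$, combined with~\cite{Kri79}, gives $K\le2\sqrt2$, and the example of Haagerup and Itoh~\cite{HI} gives $K\ge2$. There has been recent progress on the commutative constants~\cite{SLX,HJM} and on complex bimodule forms~\cite{WW}, but those are different constants.

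\begin{theorem}\label{thm:ineq}
$K\le(0.6263)^{-2}<2.55$.
\end{theorem}

The algorithm of~\cite{NRV} required turning Haagerup's proof into a constructive one. Our next result shows that such a step is never needed.

\begin{theorem}\label{thm:optimal}
For every $\eps>0$, Theorem~\ref{thm:main} holds with $K+\eps$ in place of $2.55$.
\end{theorem}

This is a noncommutative counterpart of the rounding theorem of Raghavendra and Steurer~\cite{RS}. Like them, we reduce the dimension to a constant. Their subsequent search over a finite net is unavailable for tuples of large matrices, and we replace it by a fixed list of noncommutative polynomials. The list depends on $\eps$, and we prove only that it exists. In contrast, the algorithm of Theorem~\ref{thm:main} is explicit.

Finally, we have the following evidence that $K$ may equal $2$. Here $\tau$ is the normalized trace.

\begin{proposition}\label{prop:trace}
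Let $M$ be a symmetric form on $H_n$ with $0\le M(Z,Z)\le\SDP(M)\,\tau(Z^2)$ for all $Z\in H_n$. Then $\SDP(M)\le2\,\Opt(M)$. The constant $2$ is optimal for this class.
\end{proposition}

\subsubsection{The rounding algorithm}

Fix $\gamma=0.27$, $\sigma_0=0.6263$ and $\delta=10^{-4}/2$, and define
\[
\rho(x)=\frac1{1+\gamma x^2},\qquad \sigma(x)=\sigma_0(1-x^2)\rho(x),\qquad
\nu(x)=0.98\,\rho(x)\sqrt{1+\tfrac34x^2}.
\]
Let $\chi(x)$ be the point of $[-\frac1{10},\frac1{10}]$ nearest to $x$, and write $S\circ T=(ST+TS)/2$.

A \emph{state} is a quadruple $(A,\Xi,B,\Upsilon)$, where $A\in\A_\sa$ and $B\in\B_\sa$ have norm less than $1$, and $\Xi,\Upsilon$ are feasible tuples of equal length. With $D=\sigma(A)^{1/2}$ and $D'=\sigma(B)^{1/2}$, its \emph{reserve} and its \emph{value} are
\[
\mathrm{Res}=M(D\Xi D,\,D'\Upsilon D'),\qquad \mathrm{Val}=M(A,B)+\mathrm{Res}.
\]
The algorithm moves the reserve into the term $M(A,B)$ in small steps.

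Given a state, abbreviate $P=\sigma(A)$, $\rho=\rho(A)$ and $\nu=\nu(A)$. These commute with $A$. Define the self-adjoint elements
\begin{align}
a_j&=\nu\,\Xi_j\,\nu,\qquad L_j=-\sigma_0(1+\gamma)\,\rho\,(Aa_j+a_jA)\,\rho,\qquad Z_{jk}=L_j\circ\Xi_k,\label{eq:L}\\
\Gamma&=-\sigma_0(1+\gamma)\sum_j\rho\,\bigl(a_jP\rho a_j-\gamma Aa_jP\rho Aa_j-\gamma a_jP\rho Aa_jA-\gamma Aa_jP\rho a_jA\bigr)\rho,\label{eq:Gamma}\\
N_k&=\tfrac12\Xi_k-a_k-\tfrac14\sum_jL_j\Xi_kL_j-\bigl(\Gamma-\tfrac14|L|^2\bigr)\circ\Xi_k.\label{eq:N}
\end{align}
We will see that $L$ and $\Gamma$ are Taylor coefficients of $\sigma$. The same objects built from $(B,\Upsilon)$ carry a prime. Figure~\ref{fig} gives the procedure.

\begin{figure}[ht]
\hrule\medskip
\centerline{\textbf{Rounding procedure}}\smallskip
The input consists of $M$, feasible tuples $X,Y$, and $\eps\in(0,1)$. Put $h=c\eps$, where $c>0$ is a small universal constant. Start at the state $(0,X,0,Y)$ and repeat the following $\lceil8/(\delta\eps h^2)\rceil$ times.
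\begin{enumerate}
\item Append $((1-|\Xi|^2)^{1/2},0)$ to $\Xi$ and $(0,(1-|\Upsilon|^2)^{1/2})$ to $\Upsilon$. Now $|\Xi|^2=1$ and $|\Upsilon|^2=1$, and the reserve is unchanged.
\item Form the concatenated tuples
\[
\Xi^+=\bigl(\Xi+h^2N,\ hZ,\ h(a-\Xi)\bigr),\qquad
\Upsilon^+=\bigl(\Upsilon+h^2N',\ -hZ',\ -h(a'-\Upsilon)\bigr).
\]
\item For a vector of signs $\xi$, put $\Delta=\chi(h\sum_j\xi_ja_j)$ and
\[
A^+=A+D\Delta D,\qquad G=\bigl(D^{-1}\sigma(A^+)D^{-1}\bigr)^{1/2},\qquad u=\sigma(A^+)^{-1/2}DG.
\]
Define $\Delta',B^+,G',u'$ in the same way, using the same $\xi$.
\item Let $\xi$ range over the support of a $10$-wise independent distribution of uniform signs. With $\lambda=\sqrt{1+\delta h^2}$, move to the state of largest value among the candidates
\[
\bigl(A^+,\ \lambda u\Xi^+u^*,\ B^+,\ \lambda u'\Upsilon^+u'^*\bigr).
\]
\end{enumerate}
Among the states visited, return the pair $(A,B)$ with the largest $M(A,B)$.
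\medskip\hrule
\caption{Rounding two feasible tuples to two self-adjoint contractions.}\label{fig}
\end{figure}

\begin{theorem}\label{thm:round}
For every form $M$ and all feasible $X,Y$, the procedure in Figure~\ref{fig} is well defined and returns self-adjoint contractions $A,B$ with
\[
M(A,B)\ge\sigma_0^2\,M(X,Y)-\eps\,\SDP(M).
\]
For matrices and fixed $\eps$ it can be implemented in deterministic polynomial time.
\end{theorem}

Theorem~\ref{thm:ineq} follows by taking the supremum over $X,Y$ and letting $\eps\to0$.

\subsubsection{The procedure in the commutative case}

This paragraph and the next are motivation only. In the commutative case $A,B$ are numbers and $\Xi,\Upsilon$ are unit vectors. Take $\nu=1$. Then $A$ performs a random walk with increments $h\sigma(A)\langle\xi,\Xi\rangle$, slowing down as it approaches $\pm1$. Such walks were introduced for rounding by Abbasi-Zadeh et al.~\cite{ABG} and by Eldan and Naor~\cite{EN}. A step increases the expectation of $AB$ by $h^2\sigma(A)\sigma(B)\langle\Xi,\Upsilon\rangle$, so we can afford to shrink both vectors by the factor $1-h^2/2$. However, the fluctuations of $\sigma(A)$ and $\sigma(B)$ are correlated, and they create an unwanted multiple of $\langle\Xi,\Upsilon\rangle^2$. We cancel it at once by appending the coordinates $h\sigma'(A)\,\Xi\otimes\Xi$ and $-h\sigma'(B)\,\Upsilon\otimes\Upsilon$. This is an infinitesimal version of Krivine's use of tensor powers with opposite signs~\cite{Kri77}. To second order, the new vectors stay in the unit ball provided that
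\[
(\sigma')^2-\sigma\sigma''\le1 .
\]
Equality holds for $\frac2\pi\cos\frac{\pi x}2$, which corresponds to the factor $\pi^2/4=2.467\ldots$.

For matrices there are two difficulties. First, the computation produces the crossed sums $\sum_{j,k}L_j\Xi_kL_j\Xi_k$, whose sign is not under control. They arise once from $N$ and once from the appended coordinates, and the two contributions cancel exactly. Second, the differential inequality becomes an inequality between kernels. We use a rational approximation to the cosine, of the type found by Bh\=askara~I, because its kernel has rank two. The factor $\nu$, which is close to $1$, improves the resulting constant.

\paragraph{Roadmap.} Section~\ref{sec:proof} proves Theorem~\ref{thm:round}, and Section~\ref{sec:real} derives Theorem~\ref{thm:main} and~\eqref{eq:xor} from it. Theorem~\ref{thm:optimal} is proved in Section~\ref{sec:optimal} and Proposition~\ref{prop:trace} in Section~\ref{sec:trace}.

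\section{Proof of Theorem~\ref{thm:round}}\label{sec:proof}

All probability spaces in this section are finite, and $C$ denotes universal constants. We regard tuples as columns, and an element of $\A$ multiplies a matrix over $\A$ entrywise. For a random matrix $R$ over $\A$ put $\|R\|_2=\|\E R^*R\|^{1/2}$. This is a norm, and it does not increase when $R$ is multiplied on the left by a random contraction. We write $R=O(h^m)$ if $\|R\|_2\le Ch^m$. Concatenating over the points of the probability space shows that random self-adjoint tuples satisfy
\begin{equation}\label{eq:CS}
|\E M(R,R')|\le\SDP(M)\,\|R\|_2\,\|R'\|_2 .
\end{equation}

\subsection{Random words}

Let $\xi$ be a vector of $10$-wise independent uniform signs, and write $a_\xi=\sum_j\xi_ja_j$ for a tuple $a$. A \emph{word of degree $m$} is an expression $w(x)=c_0xc_1x\cdots xc_m$, where the $c_i$ are nonrandom matrices over $\A$ of compatible sizes and of norm at most $1$. The following estimates do not depend on the length of $a$. Part (a) is a standard estimate of the kind used for the operator Khintchine inequality~\cite{Buc}.

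\begin{lemma}\label{lem:words}
Let $a$ be a self-adjoint tuple with $|a|^2\le2$, let $0<h\le1$, and put $\Delta=\chi(ha_\xi)$. Let $w$ be a word of degree $m$.
\begin{enumerate}
\item[(a)] If $m\le10$ then $\|\E w(a_\xi)\|\le C$. Hence $\|w(a_\xi)\|_2\le C$ if $m\le5$.
\item[(b)] If $m\le3$ then $\|w(\Delta)-h^mw(a_\xi)\|_2\le Ch^3$.
\item[(c)] If $m\ge3$ then $\|w(\Delta)\|_2\le C10^{-m}h^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the moment--cumulant formula, $\E w(a_\xi)$ is a linear combination, with universal coefficients, of the sums
\[
\sum_{j\text{ constant on the blocks of }\pi}c_0a_{j_1}c_1\cdots a_{j_m}c_m ,
\]
where $\pi$ runs over the partitions of $\{1,\dots,m\}$ without singletons. Attach an auxiliary space $\C^d$ to each block, where $d$ is the length of $a$. Use the column $\sum_je_j\otimes a_j$ at the rightmost position of the block, its adjoint at the leftmost position, and $\sum_je_je_j^*\otimes a_j$ at the other positions. This writes the sum as a product of ampliations of the $c_i$ and of $m$ operators of norm at most $\sqrt2$.

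(b) We have $\|\Delta\|\le1/10$ and $(\Delta-ha_\xi)^2\le10^4(ha_\xi)^6$. Write $w(\Delta)-w(ha_\xi)$ as a telescoping sum of $m$ terms, each of which is a random contraction times
\[
(\Delta-ha_\xi)\,c_i\,(ha_\xi)\cdots(ha_\xi)\,c_m .
\]
The norm $\|\cdot\|_2$ of this product is at most $100h^3$ times that of a word of degree at most $5$ in $a_\xi$. Now apply (a).

(c) The word is a random matrix of norm at most $10^{3-m}$ times a word of degree $3$ in $\Delta$, and the latter is $O(h^3)$ by (a) and (b).
\end{proof}

\subsection{Analysis of one step}

Fix a state with $|\Xi|^2=1$ and $|\Upsilon|^2=1$, and let $\Lambda(T)=\sum_k\Xi_kT\Xi_k$. The map $\Lambda$ is positive and unital. Everything proved below for $(A,\Xi)$ holds for $(B,\Upsilon)$ as well.

The function $(1+\frac34t)/(1+\gamma t)^2$ increases on $[0,1]$, since its derivative has the sign of $0.21-0.2025t$. Also $\nu(1)^2=1.6807/1.6129<1.021^2$. Therefore
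\begin{equation}\label{eq:nu}
0.98\le\nu\le1.021 .
\end{equation}
In particular $|a|^2\le2$. It follows from the definitions that $\Gamma$ and the columns $L$, $Z$, $N$ have universally bounded norms.

\begin{lemma}\label{lem:frame}
For every $\xi$ we have $\|A^+\|<1$, $\sigma(A^+)\ge\frac79\sigma(A)$, and $u$ is unitary. For every nonrandom tuple $T$ of universally bounded norm,
\begin{equation}\label{eq:expand}
GTG=T+h\,L_\xi\circ T+h^2Q_\xi(T)+O(h^3),
\end{equation}
where $Q_\xi(T)=O(1)$ is linear in $T$ and
\begin{equation}\label{eq:EQ}
\E Q_\xi(T)=\tfrac14\sum_jL_jTL_j+\bigl(\Gamma-\tfrac14|L|^2\bigr)\circ T .
\end{equation}
\end{lemma}

\begin{proof}
Put $R=(1+i\sqrt\gamma A)^{-1}=\rho\,(1-i\sqrt\gamma A)$, a contraction that commutes with $D$. We have
\[
\sigma(x)=\frac{\sigma_0}{\gamma}\Bigl((1+\gamma)\operatorname{Re}\frac1{1+i\sqrt\gamma x}-1\Bigr).
\]
The Neumann series for $(R^{-1}+i\sqrt\gamma D\Delta D)^{-1}$ therefore gives $\sigma(A^+)=D(1+F)D$, where
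\[
F=\sum_{m\ge1}F_m(\Delta),\qquad
F_m(x)=\frac{\sigma_0(1+\gamma)}{\gamma}\operatorname{Re}\Bigl[(-i\sqrt\gamma)^m\,Rx(PRx)^{m-1}R\Bigr].
\]
Here $\operatorname{Re}S=(S+S^*)/2$. Each $F_m$ is a combination of two words of degree $m$, and the absolute values of its coefficients add up to $\sigma_0(1+\gamma)\gamma^{m/2-1}\le2$. Thus $\|F\|\le2/9$, and $\sigma(A^+)\ge\frac79P$ is positive and invertible. Since $\sigma(x)\le0$ for $|x|\ge1$, we get $\|A^+\|<1$. The element $u$ is invertible and satisfies $uu^*=1$.

Substituting $R=\rho(1-i\sqrt\gamma A)$ and comparing with~\eqref{eq:L} and~\eqref{eq:Gamma} gives
\[
F_1(a_\xi)=L_\xi,\qquad \E F_2(a_\xi)=\Gamma .
\]
Now expand $G=\sum_l\binom{1/2}{l}F^l$ into words in $\Delta$. If each coefficient is replaced by its absolute value times $10^{-m}$, where $m$ is the degree of its word, the total is at most $\sum_l|\binom{1/2}{l}|(2/9)^l<\infty$. By Lemma~\ref{lem:words}(c), the words of degree at least $3$ in $GTG$ contribute $O(h^3)$. By Lemma~\ref{lem:words}(b), we may replace $\Delta$ by $ha_\xi$ in the others. The part of $G$ of degree at most $2$ is $1+\frac12F_1+\frac12F_2-\frac18F_1^2$. Hence~\eqref{eq:expand} holds with
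\[
Q_\xi(T)=\tfrac14L_\xi TL_\xi+\bigl(F_2(a_\xi)-\tfrac14L_\xi^2\bigr)\circ T ,
\]
and~\eqref{eq:EQ} follows.
\end{proof}

The next lemma is the matrix form of the inequality $(\sigma')^2-\sigma\sigma''\le1$.

\begin{lemma}\label{lem:kernel}
Let $\kappa=2(1+\gamma)\sigma_0^2<0.99632$. Then $|L|^2-2\Gamma\le\kappa\nu^4$.
\end{lemma}

\begin{proof}
Substitute $P=\sigma_0(1-A^2)\rho$ in~\eqref{eq:Gamma} and expand $L_j^2$. This gives
\begin{equation}\label{eq:kernel}
|L|^2-2\Gamma=\sigma_0^2(1+\gamma)\sum_jv_j^*\,\nu^2\rho^2J(A)\,v_j,\qquad
v_j=\begin{pmatrix}\Xi_j\nu\rho\\ \Xi_j\nu\rho A\end{pmatrix},
\end{equation}
where
\[
J(y)=(1+\gamma)\begin{pmatrix}y^2&y\\y&1\end{pmatrix}
+2(1-y^2)\begin{pmatrix}1&-\gamma y\\-\gamma y&-\gamma\end{pmatrix}.
\]
Let $J_0=\operatorname{diag}(1,\frac34)$. We claim that
\begin{equation}\label{eq:2x2}
(1+\tfrac34y^2)\,J(y)\le2(1+\gamma y^2)^4J_0\qquad\text{for }|y|\le1 .
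\end{equation}
Put $t=y^2$ and $\mu=2+0.6t+0.37t^2$. Then
\[
\mu J_0-J(y)=\begin{pmatrix}t(1.33+0.37t)&-y(0.73+0.54t)\\-y(0.73+0.54t)&0.77-0.09t+0.2775t^2\end{pmatrix}.
\]
The diagonal entries are nonnegative, and the determinant is
\[
t\,(0.4912-0.6232t+0.044175t^2+0.102675t^3).
\]
The cubic in parentheses decreases on $[0,1]$ and equals $0.01485$ at $t=1$. So $J(y)\le\mu J_0$. Moreover,
\[
2(1+\gamma t)^4-(1+\tfrac34t)\mu=t\,(0.06+0.0548t-0.120036t^2+0.01062882t^3),
\]
and this cubic is concave on $[0,1]$ and positive at both endpoints. This proves~\eqref{eq:2x2}.

By the definition of $\nu$, inequality~\eqref{eq:2x2} says that $\nu^2\rho^2J(A)\le2(0.98)^2J_0$. Insert this in~\eqref{eq:kernel} and use $\sum_j\Xi_j^2=1$ to obtain
\[
|L|^2-2\Gamma\le\kappa\,(0.98)^2\,\nu^2\rho^2\bigl(1+\tfrac34A^2\bigr)=\kappa\nu^4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:feasible}
If $h$ is smaller than a universal constant, then $|\Xi^+|^2\le1-\delta h^2$.
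\end{lemma}

\begin{proof}
Put $b=a-\Xi$. We have $|\Xi^+|^2=1+h^2\Theta+h^4|N|^2$, where
\[
\Theta=2\sum_k\Xi_k\circ N_k+|Z|^2+|b|^2 .
\]
It suffices to prove $\Theta\le-10^{-4}$. Let
\[
\Omega=\frac14\sum_{j,k}\bigl(L_j\Xi_kL_j\Xi_k+\Xi_kL_j\Xi_kL_j\bigr)
\]
be the crossed sum. For every $T$ we have $2\sum_k\Xi_k\circ(T\circ\Xi_k)=(\id+\Lambda)T$. Hence, by~\eqref{eq:N} and~\eqref{eq:L},
\begin{align*}
2\sum_k\Xi_k\circ N_k&=-1-2\sum_k\Xi_k\circ b_k-\Omega-(\id+\Lambda)\bigl(\Gamma-\tfrac14|L|^2\bigr),\\
|Z|^2&=\Omega+\tfrac14(\id+\Lambda)|L|^2 .
\end{align*}
The crossed sum cancels, and we are left with
\begin{equation}\label{eq:Theta}
\Theta=-1+\Bigl(|b|^2-2\sum_k\Xi_k\circ b_k\Bigr)+\tfrac12(\id+\Lambda)\bigl(|L|^2-2\Gamma\bigr).
\end{equation}

Write $\nu=1+e$, so that $b_k=e\Xi_k+\nu\Xi_ke$ and, by~\eqref{eq:nu}, $-0.02\le e\le\eta:=0.021$. Then
\begin{align*}
|b|^2&=\Lambda(e^2)+\Lambda(e\nu)e+e\Lambda(e\nu)+e\Lambda(\nu^2)e,\\
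2\sum_k\Xi_k\circ b_k&=2(\id+\Lambda)e+\Lambda(e)e+e\Lambda(e).
\end{align*}
The difference of these two expressions is
\[
-2(\id+\Lambda)e+\Lambda(e^2)+\Lambda(e^2)e+e\Lambda(e^2)+e\Lambda(\nu^2)e .
\]
Since $0\le\Lambda(e^2)\le\eta^2$, we have
\[
\Lambda(e^2)e+e\Lambda(e^2)\le\eta^{-1}\Lambda(e^2)^2+\eta e^2\le\eta\,(\id+\Lambda)e^2 .
\]
Also $e\Lambda(\nu^2)e\le(1+\eta)^2e^2$. So the difference is at most $(\id+\Lambda)(-2e+1.1e^2)$. Together with~\eqref{eq:Theta} and Lemma~\ref{lem:kernel} this yields
\[
\Theta\le-\tfrac12(\id+\Lambda)\,q(e),\qquad q(x)=1+4x-2.2x^2-0.99632\,(1+x)^4 .
\]
The polynomial $q$ is concave, with $q(-0.02)>1.4\cdot10^{-4}$ and $q(0.021)>3\cdot10^{-4}$. Thus $q(e)\ge10^{-4}$, and $\Theta\le-10^{-4}$.
\end{proof}

By Lemmas~\ref{lem:frame} and~\ref{lem:feasible}, every candidate in Step~4 is a state. We now estimate its value.

\begin{lemma}\label{lem:value}
The expected value of the candidate state is at least
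\[
\mathrm{Val}+\delta h^2\,\mathrm{Res}-Ch^3\,\SDP(M).
\]
\end{lemma}

\begin{proof}
Let $M_0(S,T)=M(DSD,D'TD')$. Since $D$ and $D'$ are contractions, $\SDP(M_0)\le\SDP(M)$. In this proof $\approx$ means equality up to $Ch^3\SDP(M)$, and all errors are estimated by~\eqref{eq:CS}.

By Lemma~\ref{lem:words}(b), $\Delta=ha_\xi+O(h^3)$ and $\Delta'=ha'_\xi+O(h^3)$. So
\begin{equation}\label{eq:v1}
\E M(A^+,B^+)\approx M(A,B)+h^2M_0(a,a').
\end{equation}
Since $\sigma(A^+)^{1/2}u=DG$, the reserve of the candidate is $\lambda^2M_0(G\Xi^+G,G'\Upsilon^+G')$. By Lemma~\ref{lem:frame},
\begin{align*}
G(\Xi+h^2N)G&=\Xi+hL_\xi\circ\Xi+h^2\bigl(N+Q_\xi(\Xi)\bigr)+O(h^3),\\
G\bigl(hZ,\,h(a-\Xi)\bigr)G&=\bigl(hZ,\,h(a-\Xi)\bigr)+O(h^2).
\end{align*}
By~\eqref{eq:N} and~\eqref{eq:EQ}, $N+\E Q_\xi(\Xi)=\frac12\Xi-a$. Furthermore, $\E L_\xi=0$ and $\E M_0(L_\xi\circ\Xi,L'_\xi\circ\Upsilon)=M_0(Z,Z')$. Recalling the minus signs in $\Upsilon^+$, we find
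\begin{align*}
\E M_0(G\Xi^+G,G'\Upsilon^+G')&\approx M_0(\Xi,\Upsilon)+h^2\Bigl(M_0(Z,Z')+M_0(\tfrac12\Xi-a,\Upsilon)+M_0(\Xi,\tfrac12\Upsilon-a')\Bigr)\\
&\qquad-h^2\Bigl(M_0(Z,Z')+M_0(a-\Xi,a'-\Upsilon)\Bigr)\\
&=\mathrm{Res}-h^2M_0(a,a').
\end{align*}
Multiply by $\lambda^2=1+\delta h^2$ and add~\eqref{eq:v1}.
\end{proof}

\subsection{Iteration and running time}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $S=\SDP(M)$, which we may assume to be positive. Choose $c$ so small that Lemma~\ref{lem:feasible} applies and $Cc\le\delta/2$, where $C$ is the constant of Lemma~\ref{lem:value}. Then a step taken from a state with $\mathrm{Res}>\eps S$ increases the value by at least $\delta\eps h^2S/2$. The initial value is $\sigma_0^2M(X,Y)\ge-S$, and no state has value above $2S$. Therefore one of the visited states has $\mathrm{Res}\le\eps S$. Up to the first such state the value increases, so there
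\[
M(A,B)=\mathrm{Val}-\mathrm{Res}\ge\sigma_0^2M(X,Y)-\eps S .
\]

Now let $\A=\B=M_n(\C)$ and fix $\eps$, so that the number of steps is a constant. Replacing $\Xi_j$ and $\Upsilon_j$ by $\sum_kO_{jk}\Xi_k$ and $\sum_kO_{jk}\Upsilon_k$, with $O$ orthogonal, changes neither feasibility nor the reserve. Before each step we use this to make all but $n^2$ of the $\Xi_j$ vanish, and we delete the corresponding indices from both tuples. A $10$-wise independent distribution with support of polynomial size can be constructed in polynomial time~\cite{ABI}. By Lemma~\ref{lem:frame}, the matrices that we invert are bounded below by a constant depending only on $\eps$. Hence polynomially many bits of precision suffice. Rounding errors can be absorbed by shrinking the tuples slightly, at a negligible cost in value.
\end{proof}

\section{The real and Hermitian cases}\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
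Let $M$ be a form on $H_n$ and take $\eps=10^{-5}$. Solve the semidefinite program to obtain feasible $X,Y$ with $M(X,Y)\ge(1-\eps)\SDP(M)$. Since $\sigma_0^2-2\eps>1/2.55$, Theorem~\ref{thm:round} gives Hermitian contractions $A,B$ with
\[
\Opt(M)\le\SDP(M)\le2.55\,M(A,B).
\]

For the real case we use the reduction of~\cite[Section~3.3]{NRV}. Given a bilinear form $M$ on $M_n(\R)$, let $\pi(A)$ be the entrywise real part of the upper right $n\times n$ block of $A\in H_{2n}$, and put $\widetilde M(A,B)=M(\pi(A),\pi(B))$. The map $\pi$ is contractive, and it sends $\left(\begin{smallmatrix}0&U\\U^{\mathsf T}&0\end{smallmatrix}\right)$ to $U$. So $\Opt_\R(M)\le\Opt(\widetilde M)$, and the Hermitian algorithm yields real contractions $\pi(A),\pi(B)$ with $\Opt_\R(M)\le2.55\,M(\pi(A),\pi(B))$. A linear functional on the unit ball of $M_n(\R)$ is maximized at an orthogonal matrix, which is found by a singular value decomposition. We can therefore replace first $\pi(A)$ and then $\pi(B)$ by orthogonal matrices without decreasing the value.
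\end{proof}

\begin{proof}[Proof of~\eqref{eq:xor}]
The game determines a form $M$ on $H_n$ with $\omega(G)=\Opt(M)$. Extend $M$ to a complex bilinear form. By definition, $\omega^{nc}(G)$ is the supremum of $\operatorname{Re}M(X,Y)$ over tuples of complex matrices for which $\sum X_jX_j^*$, $\sum X_j^*X_j$, $\sum Y_jY_j^*$ and $\sum Y_j^*Y_j$ are at most $1$. The Hermitian tuples $(\operatorname{Re}X,\operatorname{Im}X)$ and $(\operatorname{Re}Y,-\operatorname{Im}Y)$ are feasible, and $M$ takes the value $\operatorname{Re}M(X,Y)$ on them. Thus $\omega^{nc}(G)\le\SDP(M)$, and Theorem~\ref{thm:ineq} applies.
\end{proof}

\section{Rounding with the optimal constant}\label{sec:optimal}

We first reduce the length of the tuples to a constant. A random projection need not be feasible in operator norm, so it has to be corrected.

\begin{lemma}\label{lem:dim}
Fix $k\in\mathbb N$. Given a form $M$ on $H_n$ and feasible $X,Y$, one can compute in deterministic polynomial time feasible $k$-tuples $\widetilde X,\widetilde Y$ with
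\[
M(\widetilde X,\widetilde Y)\ge M(X,Y)-Ck^{-1/2}\,\SDP(M).
\]
\end{lemma}

\begin{proof}
Let $\xi^1,\dots,\xi^k$ be independent copies of a $10$-wise independent vector of signs. Put $\widehat X_i=k^{-1/2}X_{\xi^i}$ and
\[
H=|\widehat X|^2-|X|^2,\qquad T=(1+|H|)^{-1/2},\qquad \widetilde X_i=T\widehat X_iT .
\]
Define $\widehat Y$ and $\widetilde Y$ from $Y$ in the same way, with the same signs. We have $0\le T\le1$ and $|\widehat X|^2\le T^{-2}$, so $|\widetilde X|^2\le T|\widehat X|^2T\le1$.

Write $\widehat X-\widetilde X=(1-T)\widehat X+T\widehat X(1-T)$. Both $(1-T)^2$ and $(1-T)|\widehat X|^2(1-T)$ are at most $(T^{-1}-1)^2\le H^2/4$. Therefore
\[
\|\widehat X-\widetilde X\|_2\le\tfrac12\Bigl\|\E\sum_i\widehat X_iH^2\widehat X_i\Bigr\|^{1/2}+\tfrac12\|\E H^2\|^{1/2}.
\]
Now $H=k^{-1}\sum_iH_i$, where the matrices $H_i=X_{\xi^i}^2-|X|^2$ are independent and centered. Hence $\E H^2=k^{-1}\E H_1^2$ and
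\[
\E\sum_i\widehat X_iH^2\widehat X_i=k^{-2}\,\E\Bigl[X_{\xi^1}\bigl(H_1^2+(k-1)\E H_2^2\bigr)X_{\xi^1}\Bigr].
\]
By Lemma~\ref{lem:words}(a), both have norm at most $C/k$. So $\|\widehat X-\widetilde X\|_2\le Ck^{-1/2}$, and the same holds for $Y$. Since $\E M(\widehat X,\widehat Y)=M(X,Y)$ and $\|\widehat X\|_2,\|\widetilde Y\|_2\le1$, inequality~\eqref{eq:CS} gives the required bound in expectation. The sample space has polynomial size, so we can select its best point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Fix $k$. For a noncommutative polynomial $p$ in self-adjoint variables $x_1,\dots,x_k$, let $\|p\|$ be the supremum of $\|p(X)\|$ over all feasible $k$-tuples of Hilbert space operators. The completion in this seminorm is a unital $C^*$-algebra $\A$, in which the tuple $x=(x_1,\dots,x_k)$ is feasible. Let $\mathcal P\subseteq\A_\sa$ be the dense subspace of self-adjoint polynomials.

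A real bilinear form of norm at most $1$ on $\mathcal P\times\mathcal P$ extends to $\A_\sa\times\A_\sa$ with the same norm. By the definition of $K$, its value on $(x,x)$ is at most $K$. By duality, $\sum_ix_i\otimes x_i$ has projective norm at most $K$ in $\mathcal P\otimes\mathcal P$. So there is a finite identity
\begin{equation}\label{eq:table}
\sum_{i=1}^kx_i\otimes x_i=\sum_{l}\lambda_l\,p_l\otimes q_l,\qquad \lambda_l\ge0,\quad\sum_l\lambda_l\le K+\frac\eps2,
\end{equation}
with $p_l,q_l\in\mathcal P$ of norm at most $1$. These polynomials depend only on $k$ and $\eps$.

Given $M$ on $H_n$, solve the semidefinite program and apply Lemma~\ref{lem:dim}. If $k=k(\eps)$ is large enough, we obtain feasible $k$-tuples with
\[
M(\widetilde X,\widetilde Y)\ge\frac{K+\eps/2}{K+3\eps/4}\,\SDP(M).
\]
Evaluating~\eqref{eq:table} gives $M(\widetilde X,\widetilde Y)=\sum_l\lambda_lM(p_l(\widetilde X),q_l(\widetilde Y))$. The matrices $p_l(\widetilde X)$ and $q_l(\widetilde Y)$ are Hermitian contractions, and one of these constantly many pairs has value at least $\SDP(M)/(K+3\eps/4)$. The remaining $\eps/4$ allows us to replace the polynomials by slightly shrunk rational approximations. The real case follows as in Section~\ref{sec:real}.
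\end{proof}

\section{Forms dominated by the trace}\label{sec:trace}

Sharp bounds in the complex case rest on a fourth moment estimate for complex random series~\cite{Haa85,HM}, which fails with the required constant for real Gaussians. In the presence of a trace, a third moment estimate can take its place.

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Normalize $\SDP(M)=1$. Tuples of length $n^2$ suffice, so the supremum is attained. By the Cauchy--Schwarz inequality for $M$ there is a feasible $X$ with $M(X,X)=1$. The quadratic form $\tau(Z^2)-M(Z,Z)$ is positive semidefinite, and the sum of its values at the $X_j$ is $\tau(|X|^2)-1\le0$. Consequently $\tau(|X|^2)=1$, and $M(X_j,Z)=\tau(X_jZ)$ for all $j$ and $Z$.

Let $g$ be a standard real Gaussian vector. Put $W=\sum_jg_jX_j$, $S=\operatorname{sign}(W)$ and $S_j=\E[g_jS]$. The inequalities of Bessel and Cauchy--Schwarz for $M$ give
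\begin{equation}\label{eq:little}
\Opt(M)\ge\E M(S,S)\ge\sum_jM(S_j,S_j)\ge\Bigl(\sum_jM(X_j,S_j)\Bigr)^2=(\E\,\tau|W|)^2 .
\end{equation}
The divided differences of $f(x)=x|x|$ satisfy $f^{[1]}(x,y)\le|x|+|y|$. Let $v_1,\dots,v_n$ be an orthonormal eigenbasis of $W$, with eigenvalues $w_1,\dots,w_n$. Gaussian integration by parts yields
\begin{align*}
\E\,\tau|W|^3=\sum_j\E\,\tau\Bigl(X_j\frac{\partial f(W)}{\partial g_j}\Bigr)
&=\frac1n\E\sum_{j,k,l}f^{[1]}(w_k,w_l)\,|\langle X_jv_k,v_l\rangle|^2\\
&\le2\,\E\,\tau\bigl(|W|\,|X|^2\bigr)\le2\,\E\,\tau|W| .
\end{align*}
Hence $1=(\E\,\tau W^2)^2\le\E\,\tau|W|\cdot\E\,\tau|W|^3\le2(\E\,\tau|W|)^2$, and~\eqref{eq:little} gives $\Opt(M)\ge1/2$.

For optimality we use the example of~\cite{HI}. For $z\in\C^{2k+1}$ let $c_z:\bigwedge^k\C^{2k+1}\to\bigwedge^{k+1}\C^{2k+1}$ be exterior multiplication by $z$, and put $X_z=\left(\begin{smallmatrix}0&c_z^*\\c_z&0\end{smallmatrix}\right)$. For a unit vector $z$, the matrix $X_z^2$ is a projection of normalized trace $p=(k+1)/(2k+1)$. Let $\Pi$ be the orthogonal projection of the Hermitian matrices onto the real subspace $\{X_z\}$, and set $M(A,B)=\tau(\Pi(A)\Pi(B))$. Then $0\le M(Z,Z)\le\tau(Z^2)$, which implies $\SDP(M)\le1$. Since $\sum_jX_{e_j}^2=k+1$, the tuple $(X_{e_j}/\sqrt{k+1})_j$ shows that $\SDP(M)=1$. Finally,
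\[
\Opt(M)=\max_{z\ne0}\frac{(\tau|X_z|)^2}{\tau(X_z^2)}=p,
\]
and $p\to1/2$ as $k\to\infty$.
\end{proof}

\end{document}
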